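\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dimH}{\dim_{\mathrm H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Irrationality Sequences and the Hausdorff Measure\\ of Expressible Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The expressible set of a sequence $(a_n)$ consists of all sums
$\sum_n 1/(a_nc_n)$ with positive integers $c_n$. We determine its Hausdorff
dimension, and its Hausdorff measure in every dimension below one, for all
nondecreasing real sequences that satisfy Erd\H{o}s's condition
$a_n\ge n^{1+\varepsilon}$.

For $0<s\le1$, the $s$-dimensional measure is zero if
$\sum_n(1+1/s)^{-n}\log a_n$ diverges. Otherwise the measure is infinite when
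$s<1$, and the set contains an interval when $s=1$. Thus the expressible set of
$2^{2^n}$ is Lebesgue null, and that of $2^{\alpha^n}$ has dimension
$1/(\alpha-1)$ for $\alpha\ge2$. The earlier bounds were $1/(\alpha+1)$ and
$2/(\alpha-1)$. We also give a sharp upper bound for restricted digits, which
answers a question of Gravgaard, Han\v{c}l and Kristensen.

We then turn to Erd\H{o}s's question of how slowly an integer sequence can grow
if its expressible set contains no rational. Han\v{c}l's necessary condition,
the divergence of $\sum_n2^{-n}\log a_n$, turns out to be sufficient for almost
every integer sequence of any prescribed growth. Every growth rate it allows is
attained by a sequence of distinct primes, and also by a sequence of rationals
whose expressible set contains only transcendental numbers.
\end{abstract}

\section{Introduction}

A series of unit fractions that converges fast enough has an irrational sum.
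Erd\H{o}s \cite{Erdos75} proved this for $\sum_n1/a_n$ whenever the increasing
integers $a_n$ satisfy $a_n\ge n^{1+\varepsilon}$ and
$\limsup_n a_n^{1/2^n}=\infty$. In the same paper he studied a more robust
property, which he introduced with Straus. An integer sequence $(a_n)$ is an
\emph{irrationality sequence} if $\sum_n1/(a_nc_n)$ is irrational for
\emph{every} choice of positive integers $c_n$. Erd\H{o}s showed that $2^{2^n}$
has this property. He asked how slowly such a sequence can grow, and what
happens when its terms are pairwise coprime. The growth question also appears in
the book of Erd\H{o}s and Graham \cite{EG80}.

The set of all these sums is the \emph{expressible set} of $(a_n)$. Han\v{c}l
\cite{Hancl91} showed, in essence, that it contains an interval when
$\sum_n2^{-n}\log a_n$ converges. Hence this series diverges for every
irrationality sequence, and the upper $2$ in $2^{2^n}$ cannot be lowered. For a
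refinement of Erd\H{o}s's example see Han\v{c}l, Schinzel and \v{S}ustek
\cite{HSS08}, and for a recent account of the area see Kova\v{c} and Tao
\cite{KT}. Han\v{c}l \cite{Hancl96} also introduced \emph{transcendental
sequences}, whose expressible sets contain no algebraic number. His criterion
applies to sequences of rationals that grow like $2^{(3+\varepsilon)^n}$ or
faster.

The size of the expressible set has been studied in a series of papers.
Han\v{c}l, Nair and \v{S}ustek \cite{HNS06} proved that it is Lebesgue null for
integers $a_n\ge n^{1+\varepsilon}$ with $\limsup_na_n^{1/3^n}=\infty$, and for
certain rational sequences. As noted in \cite{HSS08}, the case of real terms was
left open. Han\v{c}l and \v{S}ustek proved that the set is null for $2^{3^n}$
\cite{HS17}, and has dimension zero for sequences of very rapid growth
\cite{HS07}. For $a_n=2^{\alpha^n}$ with an integer $\alpha$, the theorem of
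Han\v{c}l, Nair, Novotn\'y and \v{S}ustek \cite{HNNS12} bounds the dimension
above by $2/(\alpha-1)$, which is nontrivial for $\alpha>3$. Recently,
Gravgaard, Han\v{c}l and Kristensen \cite{GHK26} obtained lower bounds by
restricting the digits $c_n$. Their results give the lower bound $1/(\alpha+1)$
for the same sequences. They suspect that their bounds are not optimal, and they
pose the problem of finding an upper bound for their restricted sets.

In this work, we close these gaps. We assume only that the real sequence $(a_n)$
is nondecreasing and eventually at least $n^{1+\varepsilon}$. We show that for
$0<s\le1$, the expressible set has $s$-dimensional Hausdorff measure zero
exactly when $\sum_n(1+1/s)^{-n}\log a_n$ diverges (Theorem~\ref{thm:measure}).
In particular, the set either contains an interval or is Lebesgue null. Its
dimension is $1/(\alpha-1)$ if $\alpha=\limsup_n(\log a_n)^{1/n}$ exceeds $2$,
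and is $1$ otherwise (Theorem~\ref{thm:dimension}). We also obtain a sharp upper
bound for the sets of \cite{GHK26} (Theorem~\ref{thm:restricted}).

The estimate behind these results has arithmetic consequences as well.
Erd\H{o}s's example depends on the large common divisors of its terms. We show
that no such structure is needed, even at the slowest possible growth. Given a
growth rate $(g_n)$, the integers $\lceil xg_n\rceil$ form an irrationality
sequence for almost every $x>0$ if $\sum_n2^{-n}\log g_n$ diverges, and for no
$x$ otherwise. In the divergent case there is also an irrationality sequence of
distinct primes asymptotic to $g_n$, and a transcendental sequence of rationals
asymptotic to $g_n$ (Theorem~\ref{thm:growth}). For instance, both exist with
growth $\exp(2^n/n)$, and neither exists with growth $\exp(2^n/n^2)$. We do not
determine the slowest growth of a transcendental sequence of \emph{integers}.

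\section{Preliminaries}

We write $\N=\{1,2,\dots\}$, and logarithms are natural. The notation
$x_n\sim y_n$ means $x_n/y_n\to1$. The length of an interval $I$ is $|I|$. We
write $\HH^s$ for $s$-dimensional Hausdorff measure and $\dimH$ for Hausdorff
dimension. On the line, $\HH^1$ is Lebesgue outer measure. Our lower bounds use
the mass distribution principle.

\begin{lemma}[see Falconer {\cite[Section 4.1]{Falconer}}]\label{lem:mass}
Let $\nu$ be a Borel probability measure on a compact set
$X\subseteq\mathbb R$. If $\nu(I)\le\varepsilon|I|^s$ for all sufficiently short
intervals $I$, then $\HH^s(X)\ge1/\varepsilon$.
\end{lemma}

\subsection{Expressible sets and irrationality sequences}

\begin{definition}[Erd\H{o}s \cite{Erdos75}, Han\v{c}l \cite{Hancl91,Hancl96}]
The \emph{expressible set} $E(a)$ of a sequence $a=(a_n)_{n\ge1}$ of positive
reals is the set of sums of all convergent series
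\[
  \sum_{n=1}^\infty\frac1{a_nc_n},\qquad c_n\in\N .
\]
The $c_n$ are called \emph{digits}. A sequence $a$ of positive integers is an
\emph{irrationality sequence} if $E(a)$ contains no rational number. A sequence
$a$ of positive reals is \emph{transcendental} if $E(a)$ contains no algebraic
number.
\end{definition}

\begin{definition}
A nondecreasing sequence $a$ of positive reals is \emph{admissible}, with
\emph{exponent} $\theta\in(0,1)$, if $\sum_na_n^{-\theta}<\infty$.
\end{definition}

An admissible sequence satisfies $n=O(a_n^\theta)$. So a nondecreasing sequence
is admissible if and only if, for some $\varepsilon>0$, it satisfies Erd\H{o}s's
condition $a_n\ge n^{1+\varepsilon}$ for all large $n$.

For admissible $a$, let $E^*(a)\supseteq E(a)$ be the set obtained by also
allowing $c_n=\infty$, where $1/\infty=0$. It is a continuous image of
$(\N\cup\{\infty\})^{\N}$, and hence compact. For $x>0$, replacing $a$ by $xa$
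divides both sets by $x$.

Suppose that infinitely many digits of a series are finite. We can then list its
finite denominators in nondecreasing order,
\[
  b_k=a_{\iota(k)}\,c_{\iota(k)},\qquad b_1\le b_2\le\cdots,
\]
where $\iota:\N\to\N$ is injective. We call $\sum_k1/b_k$ the \emph{sorted form}
of the series. The sequence $b$ is admissible with the same exponent as $a$, and
\begin{equation}\label{eq:index}
  \max\{\iota(1),\dots,\iota(n)\}\ge n\qquad\text{for all }n .
\end{equation}

\section{Tails of Series of Reciprocals}

In this section, we prove the estimate on which both the metric and the
arithmetic results depend. One may think of $W_n$ below as the cost of
specifying the first $n$ terms of a series. The first hypothesis says that the
tail is not too small compared with this cost. The second says that a new term
$1/b$ costs at most about $\log b$. The conclusion is that the slack in the two
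inequalities is summable against geometric weights.

\begin{lemma}\label{lem:growth}
Let $b$ be admissible, and put $B_n=\log b_n$ and $T_n=\sum_{k>n}1/b_k$. Let
$0<s\le1$ and $\lambda=1+1/s$. Suppose that for all large $n$, the reals $W_n$
satisfy $1\le W_n\le W_{n+1}$ and
\begin{align*}
  F_n&:=W_n/s+\log T_n\ \ge\ 0,\\
  G_n&:=W_n+B_{n+1}+3\log B_{n+1}-W_{n+1}\ \ge\ 0 .
\end{align*}
Then $W_n=O(\lambda^n)$, and the series $\sum_n\lambda^{-n}(F_n+G_n)$, taken
over large $n$, converges.
\end{lemma}

\begin{proof}
Let $\theta$ be an exponent of $b$. Put $\eta=1-\theta$, $\Delta_n=F_n+G_n$ and
$\omega_n=\lambda^{-n}W_n$. Choose $n_0$ so that for $n\ge n_0$ the hypotheses
hold, $0\le3\log B_{n+1}\le B_{n+1}$, and $\sum_{k>n}b_k^{-\theta}\le1$. For
such $n$ we have $T_n\le b_{n+1}^{-\eta}\le1$. Therefore
\begin{gather}
  B_{n+1}\le\eta^{-1}\log(1/T_n)\le W_n/(s\eta),\label{eq:crude1}\\
  W_{n+1}\le W_n+2B_{n+1},\qquad \Delta_n\le W_n/s+2B_{n+1}.\label{eq:crude2}
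\end{gather}
In particular, $W_n$ grows at most geometrically, and $\log B_{n+1}=O(n)$.

Put $C=4/(s\eta)$ and $C'=(1+2C)/s$. Fix $J\in\N$ with $1+CJ\le2^{J-1}$. For
each $n\ge n_0$ we distinguish two cases.

\smallskip
\emph{Case 1: $b_{n+1}T_n\le2J$.} The definitions of $F_n$ and $G_n$ give the
identity
\[
  W_{n+1}=\lambda W_n-\Delta_n+\log(b_{n+1}T_n)+3\log B_{n+1}.
\]
Hence, with a constant $K>0$ independent of $n$,
\begin{equation}\label{eq:case1}
  \omega_{n+1}\le\omega_n-\lambda^{-n-1}\Delta_n+Kn\lambda^{-n}.
\end{equation}

\emph{Case 2: $b_{n+1}T_n>2J$.} For $0\le j\le J$ we have
$T_{n+j}\ge T_n-j/b_{n+1}\ge T_n/2$. The first inequality of \eqref{eq:crude1},
applied at $n+j$, gives
\[
  2B_{n+j+1}\le2\eta^{-1}(W_n/s+\log2)\le CW_n .
\]
By \eqref{eq:crude2}, for the same $j$,
\[
  W_{n+j}\le(1+Cj)W_n,\qquad \Delta_{n+j}\le s^{-1}\bigl(1+C(j+1)\bigr)W_n .
\]
Since $\lambda\ge2$, the first bound and the choice of $J$ give
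$\omega_{n+J}\le\omega_n/2$. The second gives
\[
  \sum_{k=n}^{n+J-1}\lambda^{-k-1}\Delta_k
  \le\frac{\omega_n}{s}\sum_{i\ge1}\frac{1+Ci}{2^i}=C'\omega_n .
\]
Combining the two, we get
\begin{equation}\label{eq:case2}
  \omega_{n+J}\le\omega_n-\frac1{2C'}\sum_{k=n}^{n+J-1}\lambda^{-k-1}\Delta_k .
\end{equation}

Starting from $n_0$, let $n_{i+1}=n_i+1$ if $n_i$ is in Case 1, and
$n_{i+1}=n_i+J$ otherwise. We add \eqref{eq:case1} and \eqref{eq:case2} along
this sequence. As $2C'\ge1$, we obtain for every $i$ that
\[
  \omega_{n_i}+\frac1{2C'}\sum_{k=n_0}^{n_i-1}\lambda^{-k-1}\Delta_k
  \le\omega_{n_0}+K\sum_{n\ge1}n\lambda^{-n}.
\]
Thus $\sum_k\lambda^{-k}\Delta_k$ converges and $\omega_{n_i}$ is bounded. Since
$W_n$ is eventually nondecreasing and $n_{i+1}-n_i\le J$, it follows that
$W_n=O(\lambda^n)$.
\end{proof}

\section{Series characterization of the Hausdorff Measure of Expressible Sets}

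\subsection{Covers of the expressible set}

We cover the expressible set by intervals whose lengths are prescribed by a
weight on the digits. The following lemma is a simple instance of the
correspondence between covers and betting strategies (see Lutz \cite{Lutz03}).

\begin{lemma}\label{lem:cover}
Let $\mathcal A$ be a countable set, and let $u,p:\mathcal A\to(0,\infty)$
satisfy $\sum_{z\in\mathcal A}p(z)\le1/2$. For $s>0$, let $X$ be the set of sums
$\sum_ku(z_k)$, with $z_k\in\mathcal A$, such that
\begin{equation}\label{eq:cover}
  \sum_{k>n}u(z_k)\le\prod_{k\le n}p(z_k)^{1/s}
\end{equation}
for infinitely many $n$. Then $\HH^s(X)=0$.
\end{lemma}

\begin{proof}
For $w=(z_1,\dots,z_n)$, let $I_w$ be the closed interval with left endpoint
$\sum_{k\le n}u(z_k)$ and length $\prod_{k\le n}p(z_k)^{1/s}$. Then
$\sum_{w\in\mathcal A^n}|I_w|^s\le2^{-n}$. For each $m$, the intervals $I_w$
with $w$ of length at least $m$ cover $X$. They have length at most $2^{-m/s}$,
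and the $s$-th powers of their lengths sum to at most $2^{1-m}$.
\end{proof}

We choose the weights so that a term $1/(a_ic)$ costs less than the logarithm of
its denominator, by a fixed fraction of $\log a_i$. Lemma~\ref{lem:growth} then
limits the total of these savings for any series that escapes the cover.

\begin{lemma}\label{lem:null}
Let $a$ be admissible, $0<s\le1$ and $\lambda=1+1/s$. If
$\sum_n\lambda^{-n}\log a_n=\infty$, then $\HH^s(E^*(a))=0$.
\end{lemma}

\begin{proof}
After scaling, we may assume that $\log a_1\ge1$. Let $\theta$ be an exponent of
$a$. On $\mathcal A=\N^2$, define
\[
  u(i,c)=\frac1{a_ic},\qquad
  p(i,c)=\frac{\kappa}{a_i^{\theta}\,c\,(1+\log c)^2},
\]
where $\kappa>0$ is chosen so that the values of $p$ sum to $1/2$.

The series with finitely many nonzero terms have only countably many sums. Take
any other series, write it in sorted form, and put
$z_k=(\iota(k),c_{\iota(k)})$. By Lemma~\ref{lem:cover}, it suffices to show
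that \eqref{eq:cover} holds infinitely often.

Suppose that it does not, and let $W_n=-\sum_{k\le n}\log p(z_k)$. This sequence
increases to infinity. In the notation of Lemma~\ref{lem:growth}, our
supposition gives $F_n\ge0$ for large $n$. If $z_{n+1}=(i,c)$, then
$1+\log c\le\log a_i+\log c=B_{n+1}$. Since $B_{n+1}\to\infty$, for large $n$ we
have
\begin{align*}
  W_{n+1}-W_n&=\theta\log a_i+\log c+2\log(1+\log c)+\log(1/\kappa)\\
  &\le B_{n+1}+3\log B_{n+1}-(1-\theta)\log a_i .
\end{align*}
So $G_n\ge(1-\theta)\log a_{\iota(n+1)}\ge0$, and Lemma~\ref{lem:growth} gives
$\sum_k\lambda^{-k}\log a_{\iota(k)}<\infty$. By \eqref{eq:index}, we have
$\log a_n\le\sum_{k\le n}\log a_{\iota(k)}$. Therefore
\[
  \sum_n\lambda^{-n}\log a_n
  \le\sum_k\log a_{\iota(k)}\sum_{n\ge k}\lambda^{-n}
  \le2\sum_k\lambda^{-k}\log a_{\iota(k)}<\infty,
\]
which contradicts the hypothesis.
\end{proof}

\subsection{Intervals and Cantor sets inside the expressible set}

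When the series converges, its tails determine suitable sizes $\ell_n$ for the
terms and $M_n$ for the digits.

\begin{definition}\label{def:scales}
Let $a$ be admissible, $0<s\le1$ and $\lambda=1+1/s$. Suppose that
$\sum_n\lambda^{-n}\log a_n$ converges. Given $H\ge0$, define $\ell_n$ and $M_n$
by
\[
  \log\frac1{\ell_n}=H\lambda^n+\frac1s\sum_{j\ge0}\lambda^{-j-1}\log a_{n+j},
  \qquad M_n=\frac1{a_n\ell_n}.
\]
\end{definition}

The weights $s^{-1}\lambda^{-j-1}$ sum to $1$, and $a$ is nondecreasing. Also,
$\log(1/\ell_{n+1})=\lambda\log(1/\ell_n)-s^{-1}\log a_n$. These facts give
\begin{equation}\label{eq:scales}
  M_n\ge\exp(H\lambda^n)\ge1,\qquad \ell_{n+1}^{\,s}=\ell_n^{\,s}/M_n .
\end{equation}

The case $s=1$ is essentially due to Han\v{c}l. We include the short proof.

\begin{lemma}[cf.\ Han\v{c}l \cite{Hancl91}]\label{lem:interval}
In Definition~\ref{def:scales}, let $s=1$. If $0<a'_n\le a_n$ for all $n$, then
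$(0,\ell_1]\subseteq E(a')$.
\end{lemma}

\begin{proof}
Given $x_1\in(0,\ell_1]$, define $c_n=\lfloor1/(a'_nx_n)\rfloor+1$ and
$x_{n+1}=x_n-1/(a'_nc_n)$. If $0<x_n\le\ell_n$, then
$x_n/(1+a'_nx_n)\le1/(a'_nc_n)<x_n$. Hence
$0<x_{n+1}\le a'_nx_n^2\le a_n\ell_n^2=\ell_{n+1}$. As $\ell_n\le1/a_n\to0$, we
get $x_1=\sum_n1/(a'_nc_n)$.
\end{proof}

For $s<1$, we let the $n$-th digit range over a block of consecutive integers of
order $M_n$. The resulting intervals cluster in one interval of length about
$\ell_n$, and it is the length of this cluster that controls the measure. The
same effect is known for continued fractions with large partial quotients; see
\L uczak \cite{Luczak97}, and Nandakumar, Akhil~S and Vishnoi
\cite[Section 5]{NSV23}.

\begin{lemma}\label{lem:cantor}
In Definition~\ref{def:scales}, let $s<1$, and suppose that $M_n\to\infty$. For
every sufficiently large $m$, the sums $\sum_n1/(a_nc_n)$ with $c_n=1$ for $n<m$
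and $c_n\le6M_n$ for $n\ge m$ form a set of infinite $\HH^s$ measure.
\end{lemma}

\begin{proof}
Let $m$ be such that $M_n^{1/s-1}\ge144$ for all $n\ge m$. For $n\ge m$, choose
the digits $c_n$ independently and uniformly from the $2\lceil M_n\rceil$
integers in $[\lceil M_n\rceil,3\lceil M_n\rceil)$. Let $\nu$ be the
distribution of the sum. It is carried by the compact set in the statement.

For $n\ge m$, the $n$-th term is at most $\ell_n$, and its possible values are
spaced at least
\[
  \gamma_n=\frac{1}{36a_nM_n^2}=\frac{\ell_n}{36M_n}
\]
apart. By \eqref{eq:scales} and the choice of $m$, we have
$2\ell_{n+1}\le\gamma_n/2\le\ell_n$. For $n\ge m-1$, a \emph{level $n$ interval}
is a closed interval of length $2\ell_{n+1}$ whose left endpoint is a possible
$n$-th partial sum. For $n\ge m$, each lies inside its parent of level $n-1$,
and the gaps between siblings are at least $\gamma_n/2$. Since $\gamma_n$
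decreases, any two level $n$ intervals are at distance at least
$\gamma_n/2\ge2\ell_{n+1}$. By \eqref{eq:scales}, each of them has measure
\[
  \prod_{k=m}^n\frac1{2\lceil M_k\rceil}
  \le2^{m-n-1}\,\frac{\ell_{n+1}^{\,s}}{\ell_m^{\,s}} .
\]

Let $I$ be an interval with $\ell_{n+1}<|I|\le\ell_n$, where $n\ge m$. It meets
at most one level $n-1$ interval, and at most $|I|/\gamma_n+2$ of the children
of that interval. Moreover,
\[
  \Bigl(\frac{|I|}{\gamma_n}+2\Bigr)\ell_{n+1}^{\,s}
  =36\,|I|\,\ell_n^{\,s-1}+2\ell_{n+1}^{\,s}\le38\,|I|^s .
\]
Hence $\nu(I)\le19\cdot2^{m-n}\ell_m^{-s}|I|^s$. Since $n\to\infty$ as
$|I|\to0$, Lemma~\ref{lem:mass} applies with every $\varepsilon>0$.
\end{proof}

These lemmas give the following characterization.

\begin{theorem}\label{thm:measure}
Let $a$ be admissible and $0<s\le1$. If the series
\[
  \sum_{n=1}^\infty\Bigl(\frac{s}{1+s}\Bigr)^n\log a_n
\]
diverges, then $\HH^s(E(a))=\HH^s(E^*(a))=0$. If it converges and $s<1$, then
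$\HH^s(E(a))=\infty$. If it converges and $s=1$, then $E(a)$ contains an
interval.
\end{theorem}

\begin{proof}
The divergent case is Lemma~\ref{lem:null}. In the convergent case take $H=1$,
so that $M_n\to\infty$ by \eqref{eq:scales}. Then apply Lemma~\ref{lem:cantor}
if $s<1$, and Lemma~\ref{lem:interval} if $s=1$.
\end{proof}

\begin{theorem}\label{thm:dimension}
Let $a$ be admissible and $\alpha=\limsup_n(\log a_n)^{1/n}\in[1,\infty]$. Then
\[
  \dimH E(a)=\begin{cases}1&\text{if }\alpha\le2,\\
  1/(\alpha-1)&\text{if }2<\alpha\le\infty.\end{cases}
\]
\end{theorem}

\begin{proof}
By the root test, the series in Theorem~\ref{thm:measure} converges if
$1+1/s>\alpha$, and diverges if $1+1/s<\alpha$.
\end{proof}

Admissibility cannot be weakened to $\sum_n1/a_n<\infty$. To see this, let $a$
consist of consecutive blocks, where block $j\ge1$ has $2^{-j}L_j$ terms equal
to $L_j$, and $L_j$ is a multiple of $2^j$. If the $L_j$ increase fast enough,
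then $\alpha=\infty$. However, $1/a_n\le\sum_{k>n}1/a_k$ for every $n$. So a
suitable $c_n$ moves any remainder in $(0,\sum_{k\ge n}1/a_k]$ into
$(0,\sum_{k>n}1/a_k]$, and $E(a)=(0,1]$.

\subsection{Expressible sets with restricted digits}

Given nonempty finite sets $D_n\subseteq\N$, let $E(a,D)$ be the set of sums
with $c_n\in D_n$ for all $n$. The doubly exponential sets of \cite{GHK26}
satisfy the hypotheses of the next theorem (after reordering finitely many
terms), with $\alpha$ an integer and $\sigma<(\alpha-1)/2$. The lower bound
proved there is $\sigma/((\alpha-1)(\alpha-\sigma))$.

\begin{theorem}\label{thm:restricted}
Let $\alpha\ge2$, $0<\sigma\le\alpha-1$ and $t>0$. Let $a$ be admissible, with
$\log a_n\sim t\alpha^n$, and suppose that $\log\#D_n\sim\sigma\log a_n$. Then
\[
  \dimH E(a,D)\le s_0:=\frac{\sigma}{(\alpha-1)(1+\sigma)}.
\]
Equality holds when each $D_n$ is an initial segment of $\N$.
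\end{theorem}

\begin{proof}
Let $s>s_0$, and let $d_{i,j}\ge j$ be the $j$-th smallest element of $D_i$. We
use Lemma~\ref{lem:cover} on the pairs $(i,j)$ with $j\le\#D_i$, taking
\[
  u(i,j)=\frac1{a_id_{i,j}},\qquad p(i,j)=\frac{\kappa}{2^i\,j\,(1+\log j)^2}
\]
for a small $\kappa>0$. A point of $E(a,D)$ has the form $\sum_ku(k,j_k)$. Put
$y=\limsup_k\log j_k/\log a_k$, so that $0\le y\le\sigma$. Then
\[
  -\sum_{k\le n}\log p(k,j_k)=\sum_{k\le n}\log j_k+O(n^2)
  \le\Bigl(\frac{y}{\alpha-1}+o(1)\Bigr)\log a_{n+1}.
\]
Since $1+y\le\alpha$, along a suitable subsequence of $n$ we also have
\[
  \sum_{k>n}u(k,j_k)\le\frac1{a_{n+1}j_{n+1}}+\frac2{a_{n+2}}
  \le a_{n+1}^{-(1+y)+o(1)}.
\]
As $s>s_0$ and $y\le\sigma$, we have $s(1+y)>y/(\alpha-1)$. Hence
\eqref{eq:cover} holds infinitely often, and $\HH^s(E(a,D))=0$.

Now let the $D_n$ be initial segments and let $0<s<s_0$. Then $s<1$, and
$\lambda=1+1/s$ exceeds $\alpha+(\alpha-1)/\sigma$. Take $H=0$ in
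Definition~\ref{def:scales}. By dominated convergence,
\[
  \frac{\log M_n}{\log a_n}\longrightarrow
  \frac{\lambda-1}{\lambda-\alpha}-1=\frac{\alpha-1}{\lambda-\alpha}\in(0,\sigma).
\]
So $M_n\to\infty$, and $6M_n\le\#D_n$ for large $n$. Lemma~\ref{lem:cantor}
gives $\HH^s(E(a,D))=\infty$.
\end{proof}

\section{Irrationality Sequences with the Slowest Possible Growth}

A null set may still contain rationals, so Theorem~\ref{thm:measure} does not by
itself produce irrationality sequences. In this section, we show that the
initial segments of a series with a rational sum have short descriptions. There
are too few such segments for their denominators to be divisible by the terms of
a random sequence.

\subsection{Series with a rational sum}

The integers $N_n$ below are a classical tool in this subject (see Erd\H{o}s and
Straus \cite{ES64}). We need a summable bound on their logarithms.

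\begin{lemma}\label{lem:rational}
Let $b$ be an admissible sequence of integers with $\sum_k1/b_k=r/q$, where
$r,q\in\N$. For $n\ge0$, put
\[
  Q_n=qb_1\cdots b_n,\qquad N_n=Q_n\sum_{k>n}\frac1{b_k}.
\]
Then the following hold.
\begin{enumerate}
\item Each $N_n$ is a positive integer, and the tuple $(q,N_0,\dots,N_n)$
determines $b_1,\dots,b_n$.
\item We have $\log Q_n=O(2^n)$ and $\sum_n2^{-n}\log N_n<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $N_n>0$, $N_0=r$ and $N_{n+1}=b_{n+1}N_n-Q_n$. So $N_n\in\N$ and
$b_{n+1}=(N_{n+1}+Q_n)/N_n$, which proves the first claim by induction. For the
second, apply Lemma~\ref{lem:growth} with $s=1$ and $W_n=\log Q_n$. Here
$F_n=\log N_n\ge0$, and $G_n=3\log B_{n+1}\ge0$ for large $n$.
\end{proof}

We also use the following standard estimate for divisors.

\begin{lemma}\label{lem:divisors}
For $0<\beta<1$, there is a constant $C_\beta>0$ such that for all $Q\in\N$,
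\[
  \sum_{d\mid Q}d^{-\beta}\le\exp\bigl(C_\beta(\log Q)^{1-\beta}\bigr).
\]
\end{lemma}

\begin{proof}
The sum is at most $\prod_{p\mid Q}(1-p^{-\beta})^{-1}$, where $p$ runs over
primes. There are at most $\log_2Q$ factors. So the logarithm of the product is
$O\bigl(\sum_{j\le\log_2Q}j^{-\beta}\bigr)=O\bigl((\log Q)^{1-\beta}\bigr)$.
\end{proof}

\subsection{Random sequences of integers}

Kova\v{c} and Tao \cite{KT} used random sequences for a different notion of
irrationality sequence, in which the denominators undergo bounded additive
perturbations. Here the digits are unbounded, and it is
Lemma~\ref{lem:rational} that makes a union bound possible. We do not assume
that the terms of the random sequence are independent.

\begin{lemma}\label{lem:random}
Let $g$ be admissible with exponent $\theta$, and let
$\sum_n2^{-n}\log g_n=\infty$. Let $a$ be a random nondecreasing sequence of
integers with $a_n\ge g_n$. Suppose that there are constants $K$ and
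$\delta\in(\theta,1]$ such that
\[
  \Pr[a_n=m]\le Km^{-\delta}\qquad\text{for all }m,n\in\N .
\]
Then $a$ is almost surely an irrationality sequence.
\end{lemma}

\begin{proof}
Put $\beta=(\delta-\theta)/2$. If $i\ge n$ and $d\ge g_i$, then
$d^{-\delta}\le g_i^{-\theta}g_n^{-\beta}d^{-\beta}$. Hence, for any fixed
$Q\in\N$, Lemma~\ref{lem:divisors} gives
\begin{equation}\label{eq:divide}
  \Pr[\,a_i\text{ divides }Q\text{ for some }i\ge n\,]
  \le K\sum_{i\ge n}\sum_{\substack{d\mid Q\\ d\ge g_i}}d^{-\delta}
  \le K'g_n^{-\beta}\exp\bigl(C_\beta(\log Q)^{1-\beta}\bigr),
\end{equation}
where $K'=K\sum_ig_i^{-\theta}$.

Let $R_n$ be the set of all tuples $v=(q,N_0,\dots,N_n)$ that arise in
Lemma~\ref{lem:rational}, for any $b$, $r$ and $q$. Each $v\in R_n$ determines
the corresponding integer $Q_n$, which we denote by $Q(v)$. Give $v$ the weight
\[
  \rho(v)=\frac1{4q^2}\prod_{k=0}^n\frac1{4N_k^2}.
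\]
Since $\sum_{j\ge1}1/(4j^2)<1/2$, we have $\sum_{v\in R_n}\rho(v)\le2^{-n}$.
Call $v\in R_n$ \emph{short} if
\[
  h(v):=\log\frac1{\rho(v)}+C_\beta(\log Q(v))^{1-\beta}\le\beta\log g_n .
\]
None of these definitions depends on $a$.

Let $\mathcal B_n$ be the event that $a_i$ divides $Q(v)$ for some $i\ge n$ and
some short $v\in R_n$. By \eqref{eq:divide},
\[
  \Pr[\mathcal B_n]\le K'\sum_{v\in R_n}\rho(v)\le K'2^{-n}.
\]
By the Borel--Cantelli lemma, almost surely only finitely many $\mathcal B_n$
occur.

It remains to show that infinitely many $\mathcal B_n$ occur whenever $E(a)$
contains a rational. Write a series for this rational in sorted form
$\sum_k1/b_k$, and let $v_n\in R_n$ be its tuples. By Lemma~\ref{lem:rational},
\[
  h(v_n)=2\sum_{k=0}^n\log N_k+O(n)+O\bigl(2^{(1-\beta)n}\bigr),
\]
and therefore
\[
  \sum_n2^{-n}h(v_n)\le4\sum_{k\ge0}2^{-k}\log N_k+O(1)<\infty .
\]
Since $\sum_n2^{-n}\log g_n=\infty$, the tuple $v_n$ is short for infinitely
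many $n$. By \eqref{eq:index}, for every $n$ the integer
$Q(v_n)=qb_1\cdots b_n$ is divisible by some $a_i$ with $i\ge n$. So
$\mathcal B_n$ occurs whenever $v_n$ is short.
\end{proof}

We apply this lemma to two families of sequences, each of which depends on a
single real parameter.

\begin{lemma}\label{lem:families}
Let $g$ be admissible with $\sum_n2^{-n}\log g_n=\infty$. Then
$(\lceil xg_n\rceil)$ is an irrationality sequence for almost every $x>0$.
Moreover, there is an irrationality sequence of primes $a_1<a_2<\cdots$ with
$a_n\sim g_n$.
\end{lemma}

\begin{proof}
Fix $y>0$, choose $x$ uniformly from $[y,2y]$, and put $a_n=\lceil xg_n\rceil$.
Then $yg_n\le a_n\le Kyg_n$ for a constant $K$. Each possible value $m$ of $a_n$
has probability at most $1/(yg_n)\le K/m$. So Lemma~\ref{lem:random} applies,
with the sequence $yg$ and $\delta=1$. Taking $y=2^j$ for all $j\in\mathbb Z$
proves the first claim.

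For the second, let $\theta$ be an exponent of $g$ and fix
$\delta\in(\theta,1)$. Choose $x$ uniformly from $[0,1]$. Let $a_n$ be the
$k_n$-th prime, where
\[
  k_n=\pi(g_n)+n+\lfloor xg_n^{\delta}\rfloor
\]
and $\pi$ is the prime counting function. Then $a$ is strictly increasing and
$a_n>g_n$. Since $n=O(g_n^\theta)$, the prime number theorem gives
$k_n\sim\pi(g_n)$, and then $a_n\sim g_n$, uniformly in $x$. In particular,
there is a constant $K$ such that $a_n\le Kg_n$ for all $n$ and $x$. Each
possible value $m$ of $a_n$ has probability at most
$g_n^{-\delta}\le K^\delta m^{-\delta}$. By Lemma~\ref{lem:random}, almost every
$x$ gives an irrationality sequence.
\end{proof}

\subsection{Transcendental sequences of rationals}

If the terms may be rational, we can perturb them by arbitrarily small amounts.
Together with Theorem~\ref{thm:measure}, this allows us to exclude the algebraic
numbers one at a time.

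\begin{lemma}\label{lem:transcendental}
Let $g$ be admissible with $\sum_n2^{-n}\log g_n=\infty$. Then there is a
transcendental sequence $a$ of positive rationals with $a_n\sim g_n$.
\end{lemma}

\begin{proof}
Enumerate the real algebraic numbers as $\xi_1,\xi_2,\dots$. At stage $j$ we
append finitely many rationals $a_n\in(g_n,(1+1/j)g_n)$, in such a way that
$\xi_j\notin E(a)$ whatever is done at later stages.

Suppose that $a_1,\dots,a_m$ have been chosen, where $m\ge0$. Let
\[
  S=\Bigl\{\sum_{n\le m}\frac1{a_nc_n}:c_n\in\N\cup\{\infty\}\Bigr\},
  \qquad Z=\{\xi_j-f:f\in S,\ f<\xi_j\}.
\]
The set $S$ is countable and compact. Every sequence in
$\{1/c:c\in\N\cup\{\infty\}\}$ has a nonincreasing subsequence. Applying this to
each of the $m$ summands, we see that $S$ contains no strictly increasing
infinite sequence. So $S$ does not accumulate at $\xi_j$ from below, and $Z$ is
a countable compact subset of $(0,\infty)$, possibly empty.

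The compact set $Y=E^*(g_{m+1},g_{m+2},\dots)$ is Lebesgue null by
Theorem~\ref{thm:measure}. Hence we can choose $x\in(1,1+1/j)$ outside
$\bigcup_{z\in Z}z^{-1}Y$. The compact sets $Z$ and $x^{-1}Y$ are then disjoint.
Take $d>0$ such that no point of $Z$ is within distance $d$ of $x^{-1}Y$. Choose
$m'>m$, and rationals $a_n\in(g_n,(1+1/j)g_n)$ for $m<n\le m'$, such that
\[
  \sum_{n>m'}\frac1{g_n}<\frac d2,\qquad
  \sum_{m<n\le m'}\Bigl|\frac1{a_n}-\frac1{xg_n}\Bigr|<\frac d2 .
\]

All later terms satisfy $a_n>g_n$. Thus for any digits $c_n\in\N$, the positive
number $\tau=\sum_{n>m}1/(a_nc_n)$ is within $d$ of
$\sum_{m<n\le m'}1/(xg_nc_n)$, which belongs to $x^{-1}Y$. So $\tau\notin Z$,
and $f+\tau\ne\xi_j$ for all $f\in S$. This shows that $\xi_j\notin E(a)$.
\end{proof}

We collect the results of this section in the following theorem.

\begin{theorem}\label{thm:growth}
For an admissible sequence $g$, the following are equivalent.
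\begin{enumerate}
\item The series $\sum_n2^{-n}\log g_n$ diverges.
\item The set $E(g)$ is Lebesgue null.
\item There is an irrationality sequence with $a_n=O(g_n)$.
\item For almost every $x>0$, the integers $\lceil xg_n\rceil$ form an
irrationality sequence.
\item There is a strictly increasing irrationality sequence of primes with
$a_n\sim g_n$.
\item There is a transcendental sequence of rationals with $a_n\sim g_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (1) holds. Then Theorem~\ref{thm:measure} gives (2),
Lemma~\ref{lem:families} gives (3), (4) and (5), and
Lemma~\ref{lem:transcendental} gives (6).

Suppose that (1) fails, and let $a'$ be any positive sequence with
$a'_n=O(g_n)$. Applying Lemma~\ref{lem:interval} to a large constant multiple of
$g$, we find that $E(a')$ contains an interval. So $E(a')$ is not null and
contains a rational. Hence each of (2)--(6) fails.
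\end{proof}

\end{document}
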